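\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\boxedresult}[1]{\par\medskip\centerline{\fbox{\parbox{0.9\textwidth}{#1}}}\medskip\par}

\begin{document}

\title{Finite and Infinite Instability Index in the $\PT$-symmetric Gross--Pitaevskii Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which stationary states of the one-dimensional Gross--Pitaevskii equation with the
potential $x^2+2i\gamma x$ have finitely many unstable eigenvalues. The answer depends only on the
half-width $d$ of the strip in which the state is analytic. If $\gamma\le d$, all but finitely many
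eigenvalues are simple and neutrally stable, and for $\gamma<d$ the unstable ones are counted by a
completeness relation. If $\gamma>d$, almost all eigenvalues $\lambda$ leave the imaginary axis,
with $|\re\lambda|\sim\frac4\pi(\gamma-d)|\lambda|^{1/2}$. Both cases occur on the ground state
branch, for either sign of the nonlinearity, and in the focusing equation both occur at arbitrarily
weak gain and loss. It follows that the Hamiltonian--Krein Theorem does not extend to this
$\PT$-symmetric system, even as an upper bound.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Gross--Pitaevskii equation
\begin{equation}\label{nls}
i\partial_t u=-\partial_x^2u+(x^2+2i\gamma x)u+\sigma|u|^2u,
\end{equation}
which describes a condensate in a harmonic trap with gain and loss of strength $\gamma\ge0$.
The nonlinearity is defocusing for $\sigma=1$ and focusing for $\sigma=-1$.
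By a \emph{stationary state} we mean a solution $u=e^{-i\mu t}\phi(x)$ with $\mu\in\R$,
$\phi\ne0$, $\phi\in H^2(\R)$, $x^2\phi\in L^2(\R)$, and the $\PT$-symmetry
$\phi(x)=\overline{\phi(-x)}$. Its stability is governed by the spectral problem
\begin{equation}\label{spec}
\cL v=-i\lambda\sigma_3v,\qquad
\cL=\begin{bmatrix}-\partial_x^2+x^2+2i\gamma x-\mu+2\sigma|\phi|^2&\sigma\phi^2\\
\sigma\bar\phi^2&-\partial_x^2+x^2-2i\gamma x-\mu+2\sigma|\phi|^2\end{bmatrix},
\end{equation}
where $\sigma_3={\rm diag}(1,-1)$. The spectrum is discrete and symmetric about both axes.
Eigenvalues are always counted with algebraic multiplicity. Let $N_{\rm real}$ and $N_{\rm comp}$
be the numbers of real and non-real eigenvalues with $\re\lambda>0$. Their sum is the
\emph{instability index}.

For $\gamma=0$ the system is Hamiltonian. The Hamiltonian--Krein Theorem \cite{KKS,Pel} then gives
\begin{equation}\label{HK}
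n(\cL)=N_{\rm real}+N_{\rm comp}+N^-_{\rm imag},
\end{equation}
up to a finite correction due to the kernel of $\cL$. Here $n(\cL)$ is the number of negative
eigenvalues of $\cL$, and $N^-_{\rm imag}$ counts imaginary eigenvalues of negative Krein signature.

A Krein signature for linear $\PT$-symmetric Schr\"odinger operators was introduced by Nixon and
Yang \cite{NY}. Chernyavsky and Pelinovsky \cite{CP} defined it for nonlinear states in potentials
with decaying imaginary part. Chernyavsky, Kevrekidis and Pelinovsky \cite{CKP} treated \eqref{nls}
with $\sigma=1$. They introduced a Krein quantity that is nonzero at simple nonzero imaginary
eigenvalues and vanishes at unstable ones, and they derived a necessary condition for instability
at a non-degenerate collision of two eigenvalues. This describes one collision at a time.
They left open whether the global count \eqref{HK} has a $\PT$-symmetric counterpart.
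The states of \eqref{nls} had been studied earlier by Zezyulin and Konotop \cite{ZK}, numerically
and by formal expansions. To our knowledge, it has not been known whether their instability index
is finite.

The obstacle lies at high frequencies. A localized $\PT$-symmetric perturbation of the real
harmonic oscillator creates only finitely many non-real eigenvalues \cite{AM,Mit}.
The operator $-\partial_x^2+x^2+2i\gamma x$ also has real spectrum, but the norms of its spectral
projections grow faster than any power \cite{MSV}. The terms with $\phi$ in \eqref{spec} therefore
need not act as small perturbations. We show that their effect is decided by the number
\[
d:=\sup\{y>0:\ \phi\text{ extends holomorphically to }|\im x|<y\}\in(0,\infty].
\]

\boxedresult{{\bf Theorem 1 (Dichotomy for the instability index).} {\em
Let $\phi$ be any stationary state of \eqref{nls}.

{\rm(a)} If $\gamma\le d$, the instability index is finite. Apart from finitely many, the
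eigenvalues are simple and form two sequences $\pm i\omega_m$ with real
$\omega_m=2m+1+\gamma^2-\mu+o(1)$ as $m\to\infty$. If $\gamma<d$, then for all large $m$
\begin{equation}\label{complete}
N_{\rm real}+N_{\rm comp}+N_{\rm imag}(m)+\tfrac12N_{\rm zero}=m+1,
\end{equation}
where $N_{\rm imag}(m)$ counts the eigenvalues in $i(0,\omega_m]$ and $N_{\rm zero}$ is the
multiplicity of $\lambda=0$.

{\rm(b)} If $\gamma>d$, the instability index is infinite. The number of unstable eigenvalues with
$|\lambda|\le\Lambda$ is $\Lambda/2+o(\Lambda)$ as $\Lambda\to\infty$. For every $\varepsilon>0$,
all but $O(\Lambda^{1/2})$ of the eigenvalues with $|\lambda|\le\Lambda$ satisfy
\[
\Bigl|\,|\re\lambda|\,|\lambda|^{-1/2}-\tfrac4\pi(\gamma-d)\Bigr|<\varepsilon .
\]
In both cases, $\ \limsup_{|\lambda|\to\infty}|\lambda|^{-1/2}\re\lambda=\frac4\pi\max\{\gamma-d,0\}$
over the spectrum.}}

No smallness or non-degeneracy is assumed. The next two results show that both alternatives occur
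for ground states. The first covers the defocusing equation of \cite{CKP}.

\boxedresult{{\bf Theorem 2 (Strong gain and loss).} {\em
Let $\sigma=\pm1$ and let $\gamma$ be sufficiently large. The branch of stationary states that
bifurcates from the lowest eigenvalue $\mu=1+\gamma^2$ continues, with parameter $A=\phi(0)$, to
all $0<A\le e^{-2\gamma^2/5}$. Put $Y=\bigl(2\log\frac1{\gamma A}\bigr)^{1/2}$. Then
$d\ge\min\{Y,2\gamma\}$, and $d\le Y+2$ if $Y\le2\gamma$. Hence the instability index is finite for
$A\le\gamma^{-1}e^{-\gamma^2/2}$ and infinite for $A>\gamma^{-1}e^{-(\gamma-2)^2/2}$.}}

\boxedresult{{\bf Theorem 3 (Weak gain and loss).} {\em
Let $\sigma=-1$ and $\tau>0$. If $\mu$ is sufficiently large and negative, the Hamiltonian ground
state continues to all $\gamma\in[0,1]$, and $\bigl|\,d|\mu|^{1/2}-\pi/2\bigr|\le\tau$ along this
branch. Hence the instability index is finite for $\gamma|\mu|^{1/2}\le\pi/2-\tau$ and infinite for
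$\gamma|\mu|^{1/2}>\pi/2+\tau$.}}

The operator $\cL$ is sectorial with compact resolvent. Thus $n(\cL)$ is finite, whether it is
taken from the eigenvalues of $\cL$ in the left half-plane, from the self-adjoint part of $\cL$,
or from the Hamiltonian end of a branch. By Theorems 1--3, no definition of the Krein signature can
make \eqref{HK} valid for \eqref{nls}, even as an upper bound on $N_{\rm comp}$. In case (b) the
Krein quantity of \cite{CKP} vanishes at almost every eigenvalue. In case (a) it is nonzero at all
but finitely many, and for $\gamma<d$ the relation \eqref{complete} takes the place of \eqref{HK}.

The mechanism is a competition of two exponentials. A wave with wave number $k$ is reflected by the
state with amplitude about $e^{-2dk}$, and the gain amplifies this amplitude by $e^{2\gamma k}$.
Several ideas behind this picture are classical. Complex singularities govern reflection at high
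energy \cite{PK} and the size of spectral gaps \cite{Tru}. An imaginary gauge field, which here
acts in momentum space, makes a spectrum complex when it exceeds a decay rate \cite{HN}.
A link between analyticity of a $\PT$-symmetric potential and reality of its spectrum was
conjectured in \cite{BHM}. Problem \eqref{spec} has two further difficulties. The singularities of
$\phi$ are not given in advance and must be classified. Moreover, to leading order they are those
of the integrable equation, whose linearization is reflectionless \cite{Kaup}. The reflection first
appears at order $k^{-3}$, and we compute it exactly.

The paper is organized as follows. Section \ref{s2} describes the complex singularities of
stationary states. Section \ref{s3} reduces the large eigenvalues to zeros of a scalar function.
Section \ref{s4} computes the reflection coefficient. Section \ref{s5} proves Theorem 1, and
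Section \ref{s6} proves Theorems 2 and 3. Section \ref{s7} summarizes the results and lists open
problems.

\section{Complex singularities of stationary states}\label{s2}

Time does not appear again, and we write $t=\re x$ and $\langle t\rangle=(1+t^2)^{1/2}$. Put
\[
\psi(x)=\overline{\phi(\bar x)},\quad \rho=\sigma\phi\psi,\quad p=\sigma\phi^2,\quad q=\sigma\psi^2,
\quad U=x^2-\mu,\quad W=2i\gamma x,\quad B=\begin{bmatrix}2\rho&p\\ q&2\rho\end{bmatrix}.
\]
The stationary equation and its conjugate form the holomorphic system
\begin{equation}\label{stat}
\phi''=(U+W+\rho)\phi,\qquad \psi''=(U-W+\rho)\psi ,
\end{equation}
and $\cL={\rm diag}(-\partial_x^2+U+W,-\partial_x^2+U-W)+B$. We set $\lambda=i\omega$, so that
$\omega$ is an eigenvalue of $\sigma_3\cL$. The spectrum is invariant under $\omega\mapsto\bar\omega$
and $\omega\mapsto-\bar\omega$.

\begin{lemma}\label{tails}
{\rm(i)} For every $y>0$ there are $t_0$ and $N_0$ such that $\phi,\psi$ continue holomorphically
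to $\{|t|>t_0,\ |\im x|<y\}$, where they and their first two derivatives are
$O(|t|^{N_0}e^{-t^2/2})$. In particular, $d>0$.

{\rm(ii)} The eigenvalues of $\sigma_3\cL$ in $L^2(\R+iy)$ and their multiplicities do not depend on
$y\in(-d,d)$.

{\rm(iii)} All eigenvalues satisfy $|\im\omega|\le C(1+|\omega|)^{1/2}$.
\end{lemma}

\begin{proof}
(i) On a horizontal half-line where $\rho$ is bounded, Kato's inequality gives
$|\phi|''\ge(t^2-C)|\phi|$. For large $N_0$, the function $|t|^{N_0}e^{-t^2/2}$ is a supersolution
near infinity. This bounds $\phi$ and $\psi$ on $\R$, and \eqref{stat} bounds their derivatives.
On a vertical segment of bounded length, and as long as $|\rho|\le1$, solutions of \eqref{stat} grow
by at most $e^{C|t|}$. Hence $|\rho|\le1$ persists for large $|t|$, and the solution continues.
Repeating the comparison on each horizontal half-line removes the factor $e^{C|t|}$. Cauchy's
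theorem gives analyticity near the remaining compact part of $\R$.

(ii) A Jordan chain solves a system $V''=(x^2+O(1+|x|))V$ with coefficients holomorphic in the
strip. If $V$ is square integrable on one horizontal line, the same comparison gives
$|V|+|V'|=O(e^{-t^2/4})$ there. The vertical growth $e^{C|t|}$ then shows that $V$ decays on every
other line.

(iii) For an eigenvector with $\|v\|_{L^2(\R)}=1$, the real part of $\langle\cL v,v\rangle$ gives
$\|xv\|^2\le|\omega|+C$. The imaginary part of $\langle\sigma_3\cL v,v\rangle$ gives
$|\im\omega|\le2\gamma\|xv\|+C$.
\end{proof}

The proof of the next lemma uses an approximate first integral and a change of independent
variable, as in the theory of movable singularities \cite{FH}.

\begin{lemma}\label{sing}
Let $d<\infty$. The solution $(\phi,\psi)$ has a finite nonempty set of singular points
$x_j=t_j-id$ on the line $\im x=-d$. For some $\delta_0>0$ it is holomorphic in the strip
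$-d-\delta_0<\im x<d$ cut vertically downwards from each $x_j$. As $z=x-x_j\to0$,
\begin{equation}\label{exp}
\rho=\frac2{z^2}-\frac23U(x_j)-U'(x_j)z+O(z^2\log|z|),\qquad
p=c_j\rho\,e^{\Theta},\quad q=c_j^{-1}\rho\,e^{-\Theta},
\end{equation}
where $c_j\ne0$ and $\Theta=O(z^2)$. These expansions may be differentiated.
\end{lemma}

\begin{proof}
Let $J=\sigma(\phi'\psi-\phi\psi')$ and $I=\sigma\phi'\psi'-U\rho-\rho^2/2$. From \eqref{stat},
\begin{gather}
J'=2W\rho,\qquad I'=-U'\rho-WJ,\label{IJ}\\
(\rho')^2=2\rho^3+4U\rho^2+4I\rho+J^2,\qquad \rho''=3\rho^2+4U\rho+2I.\label{rho}
\end{gather}
Let $\im x_*=-d$, and consider the vertical segment from the real axis to $x_*$. If $\rho$ is
bounded on it, then so are $\phi,\psi,\phi',\psi'$, and $x_*$ is a regular point by Cauchy's theorem.

Otherwise there is a point $x^0$ of the segment at which $|\rho|=2\varepsilon^{-2}$, with
$\varepsilon$ as small as we please, and above which $|\rho|$ is no larger. By \eqref{IJ}, $I$ and
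$J$ are $O(\varepsilon^{-2})$ at $x^0$. Put $\rho=2/w^2$. Then \eqref{rho} becomes
\begin{equation}\label{weq}
(w')^2=1+Uw^2+\tfrac12Iw^4+\tfrac1{16}J^2w^6 .
\end{equation}
Choose the sign of $w^0=w(x^0)$ so that $w'(x^0)$ is close to $1$, and take $w$ as the independent
variable. With $X$ the principal value of the right side of \eqref{weq} to the power $-1/2$,
\[
\frac{dx}{dw}=X,\qquad \frac{dJ}{dw}=\frac{4WX}{w^2},\qquad
\frac{dI}{dw}=-\Bigl(\frac{2U'}{w^2}+WJ\Bigr)X .
\]
We solve this system in the sector $0<|w|<6\varepsilon$, $|\arg w-\arg w^0|<3\pi$ of the logarithmic
surface, moving first along the arc $|w|=\varepsilon$ and then radially. As long as $|X|\le2$,
integration gives $x-x^0=O(\varepsilon)$ and $I,J=O(\varepsilon^{-2}+|w|^{-1})$. These bounds imply
$X=1+O(\varepsilon^2)$, so the solution exists in the whole sector. Moreover, $x$ has a limit $x^1$
as $w\to0$, and $x-x^1=w(1+O(\varepsilon^2))$. The map $\log w\mapsto\log(x-x^1)$ is $C^1$-close to
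the identity on a half-strip, so it can be inverted. Thus $\rho$ continues to the sector
$0<|x-x^1|<5\varepsilon$, $|\arg(x-x^1)-\arg w^0|<5\pi/2$, and it is unbounded at $x^1$.
The functions $\phi,\psi$ continue with it, by \eqref{stat}.

Since $\rho$ is unbounded on $[x^0,x^1)$, the point $x^1$ is outside the open strip $|\im x|<d$.
Hence $|x^0-x_*|\le|x^0-x^1|\le2\varepsilon$. If $x^1\ne x_*$, the segment $[x^0,x_*]$ would lie
in the sector, and $\rho$ would be bounded on it. So $x^1=x_*$, and the solution continues to a cut
disc around $x_*$. The singular points on the line are therefore isolated. By Lemma \ref{tails}(i)
they are finite in number, and $\delta_0$ exists by compactness. There is at least one, because $d$
is maximal and the singularities of $(\phi,\psi)$ are symmetric under complex conjugation.

Now let $z\to0$, and write $U_0=U(x_j)$, $U_1=U'(x_j)$. We have $I,J=O(z^{-1})$ and $w=z+O(z^3)$.
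Then \eqref{IJ} gives $I=2U_1/z+O(\log|z|)$, and \eqref{weq} gives
$(w')^2=1+U_0z^2+2U_1z^3+O(z^4\log|z|)$. Hence
$w=z\bigl(1+\frac16U_0z^2+\frac14U_1z^3+O(z^4\log|z|)\bigr)$, which is the expansion of $\rho$.
Finally, $p/\rho=\rho/q=\phi/\psi$ and $(\log(\phi/\psi))'=J/\rho=O(z)$. All estimates hold in a
sector wider than the cut disc, so Cauchy's inequalities allow differentiation.
\end{proof}

\section{Characteristic function for large eigenvalues}\label{s3}

Put $s=x+i\gamma$, $\nu=\mu-\gamma^2$ and $k^2=\omega+\nu$. Then
\[
\cM:=\cL-\omega\sigma_3=\cM_0+B,\qquad
\cM_0={\rm diag}\bigl(-\partial_x^2+s^2-k^2,\ -\partial_x^2+(x-i\gamma)^2+k^2-2\nu\bigr).
\]
By symmetry it suffices to study $\re\omega\ge0$. By Lemma \ref{tails}(iii), there is
$K_0>\gamma+1$ such that every large eigenvalue in this half-plane has $k$ in one of the boxes
\[
Q_n=\{|\re k-n|<2,\ |\im k|<K_0\},\qquad n\in\mathbb N .
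\]
All estimates below are for large $n$ and are uniform in $k\in Q_n$.

Let $D_\alpha$ be the parabolic cylinder function, and put
\[
e_\pm(x)=\frac{D_\alpha(\mp i\sqrt2\,s)}{D_\alpha(0)},\quad\alpha=-\frac{k^2+1}2,\qquad
\kappa=\frac{2\,\Gamma(\frac{3+k^2}4)}{\Gamma(\frac{1+k^2}4)}=k\bigl(1+O(n^{-2})\bigr),\qquad
E=ie^{i\pi k^2/2}.
\]
The functions $e_\pm$ solve $e''=(s^2-k^2)e$, with $e_\pm=1$ and $e_\pm'=\pm i\kappa$ at $s=0$.
The solution that decays as $t\to+\infty$ is $D_{(k^2-1)/2}(\sqrt2\,s)$. By the reflection formula
for $\Gamma$, its logarithmic derivative at $s=0$ is
$-\kappa\cot\frac{\pi(1+k^2)}4=i\kappa\frac{1+E}{1-E}$. Hence
\begin{equation}\label{decay}
e_+-Ee_-\ \text{ decays as }t\to+\infty,\qquad e_--Ee_+\ \text{ decays as }t\to-\infty .
\end{equation}

\begin{lemma}\label{free}
On compact sets of the $x$-plane,
\begin{equation}\label{loc}
e_\pm=e^{\pm iks}\bigl(1+O(n^{-1})\bigr),\qquad e_\pm'/e_\pm=\pm ik+O(n^{-1}).
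\end{equation}
For any fixed $N$, let $\varpi(t)=\langle t\rangle^{-N}e^{t^2/2}$. On the lines $s=t+ih$ with $h$
bounded,
\begin{equation}\label{glob}
|e_\pm|+|e_\pm'\mp ike_\pm|\le Ce^{\mp hn}\varpi(t).
\end{equation}
\end{lemma}

\begin{proof}
The solution $e_\pm$ is recessive as $\im s\to\pm\infty$. On vertical lines with $t$ bounded,
$k^2-s^2$ has positive real part. The Liouville--Green theorem \cite[Ch.~6, Thm.~11.1]{Olv} thus
applies and gives
\[
e_\pm=(1-s^2/k^2)^{-1/4}\exp\Bigl(\pm i\int_0^s(k^2-\tilde s^2)^{1/2}d\tilde s\Bigr)\bigl(1+O(n^{-2})\bigr).
\]
This and Cauchy's inequalities prove \eqref{loc}.

For \eqref{glob}, let $t\ge0$; the other half-line is similar. Put $\beta=\max\{n,t\}$ and
$\mathcal N^2=|e_\pm|^2+|e_\pm'|^2/\beta^2$. The equation gives
$(\log\mathcal N)'\le|\beta^2+s^2-k^2|/(2\beta)$. For $t\le n$ this is at most $t/2+C$. For $t\ge n$,
the number $\beta^2+s^2-k^2$ has real part $2t^2-n^2+O(n)$ and imaginary part $O(t)$, so
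$(\log\mathcal N)'\le t-n^2/(3t)$. Since $\mathcal N(0)\le Ce^{\mp hn}$, integration yields
$\mathcal N\le Ce^{\mp hn}\langle t\rangle^{-2}\varpi$. The function $r=e_\pm'\mp ike_\pm$ solves
$r'=\mp ikr+s^2e_\pm$ with $r(0)=O(e^{\mp hn})$. As $\im k$ is bounded, variation of constants
bounds $r$ as claimed.
\end{proof}

We fix $N$ so large that $\varpi^2$, multiplied by any of the finitely many tail bounds
$|t|^{N'}e^{-t^2}$ occurring below, is $O(t^{-2})$. By Lemma \ref{tails}(ii) we may work on the line
$\Gamma_n=\{\im s=h\}$, where
\begin{equation}\label{line}
h=0\quad\text{if }\gamma<d,\qquad\qquad h=\gamma-d+\frac{\log n}{8n}\quad\text{if }\gamma\ge d .
\end{equation}
On $\Gamma_n$ we use the bilinear pairing $(v,f)=\int v^Tf\,dx$ and the norms
$\|v\|_\infty=\sup|v|/\varpi$ and $\|f\|_1=\int|f|\varpi\,dt$. By Lemmas \ref{tails} and \ref{sing},
\[
\varepsilon_n:=\frac1n\int_{\Gamma_n}\bigl(|B|+e^{-2t^2}\bigr)\varpi^2dt
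\]
is $O(1/n)$ if $\gamma<d$ and $O(1/\log n)$ if $\gamma\ge d$.

Let $G={\rm diag}(G_1,G_2)$. Here $G_1$ has the outgoing kernel $\frac i{2\kappa}e_+(x_>)e_-(x_<)$,
with the two points ordered by their real parts, and $G_2$ is the inverse of the second entry of
$\cM_0$. The potential in that entry has real part at least $n^2/4$, so the kernel of $G_2$ is
bounded by $1/n$ by Kato's inequality. Both kernels are symmetric. By \eqref{glob},
\begin{equation}\label{G}
\|Gf\|_\infty\le Cn^{-1}\|f\|_1,\qquad \|GBv\|_\infty\le C\varepsilon_n\|v\|_\infty .
\end{equation}
With $\mathbf e_\pm=(e_\pm,0)^T$ we can therefore define, for $\alpha,\beta\in\{+1,-1\}$,
\begin{equation}\label{T}
T_{\alpha\beta}=\frac i{2\kappa}\bigl(\mathbf e_\alpha,B(1+GB)^{-1}\mathbf e_\beta\bigr)
=O\bigl(\varepsilon_ne^{-(\alpha+\beta)hn}\bigr).
\end{equation}
These functions are holomorphic in $Q_n$.

\begin{lemma}\label{char}
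The eigenvalues with $k\in Q_n$ are the zeros of
\begin{equation}\label{Delta}
\Delta_n(k)=(1-ET_{++})(1-ET_{--})-E^2(1-T_{+-})(1-T_{-+}),
\end{equation}
and algebraic multiplicities equal orders of zeros.
\end{lemma}

\begin{proof}
By \eqref{decay}, the first entry of $\cM_0^{-1}$ has the kernel
\[
\frac i{2\kappa}\,\frac{(e_+-Ee_-)(x_>)\,(e_--Ee_+)(x_<)}{1-E^2}
=G_1-\frac{iE}{2\kappa}\sum_{\alpha,\beta}(S^{-1})_{\alpha\beta}\,e_\alpha\otimes e_\beta,\qquad
S=\begin{bmatrix}1&E\\E&1\end{bmatrix}.
\]
Factor $B=B_1B_2$ with the scalar function $B_1=(|B|+e^{-2t^2})^{1/2}$. In $L^2(\Gamma_n)$, the
operator $B_2GB_1$ has Hilbert--Schmidt norm $O(\varepsilon_n)$. Thus $1+B_2\cM_0^{-1}B_1$ is the
product of the invertible holomorphic function $1+B_2GB_1$ and a rank-two perturbation of the
identity. The determinant of the second factor is $\det(1-ES^{-1}T)=\Delta_n/(1-E^2)$.

We apply the Weinstein--Aronszajn formula \cite[Thm.~5.5]{BGHN}. It states that the index
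(logarithmic residue) of $1+B_2\cM_0^{-1}B_1$ at a point equals the algebraic multiplicity of that
point for $\sigma_3\cL$ minus its multiplicity for $\sigma_3(\cL-B)$. The index is additive under
products, so it equals the order of $\Delta_n/(1-E^2)$. The eigenvalues of $\sigma_3(\cL-B)$ in $Q_n$
are the simple eigenvalues $k^2=2m+1$ of the harmonic oscillator. These are exactly the zeros of
$1-E^2$, which are simple too.
\end{proof}

\section{Reflection from the complex singularities}\label{s4}

Of the four coefficients \eqref{T}, only $T_{--}$ can be large.

\begin{proposition}\label{refl}
If $\gamma\ge d$, then uniformly in $Q_n$ as $n\to\infty$,
\begin{equation}\label{Tmm}
T_{--}=\frac{4\pi i\gamma}{k^3}\,e^{2(\gamma-d)k}\bigl(P(k)+o(1)\bigr),\qquad
P(k)=\sum_je^{-2ikt_j}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: an approximate solution.} Write $e=e_-$ and $r=e'+ike$. By Hermite interpolation,
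choose a polynomial $\Pi$ such that $\ell(x)=e^{-2x^2}\Pi(x)/\prod_j(x-x_j)$ satisfies
$\ell=z^{-1}+O(z)$ at every $x_j$. In the cut strip, define $\theta$ by $\theta'=-\rho/2-\ell'$ and
$\theta(+\infty)=0$. By \eqref{exp}, $\theta$, $\theta'$ and $\theta''$ are bounded near each $x_j$.
Put
\[
\chi=e^{-2i\theta/k},\qquad g=1-\frac{i\ell}k,\qquad
v_0=e\chi\Bigl(g^2,\,-\frac q{2k^2}\Bigr)^T,\qquad
\tilde v_0=e\chi\Bigl(g^2,\,-\frac p{2k^2}\Bigr)^T .
\]
Let $f=\cM v_0$ and $\tilde f=\cM^T\tilde v_0$, where $\cM^T=\cM_0+B^T$. For any function $H$,
\[
(-\partial_x^2+s^2-k^2)(eH)=e(2ikH'-H'')-2rH' .
\]
The second entry of $\cM_0$ exceeds the first by $2k^2-4i\gamma x-2\nu$. Using also $pq=\rho^2$, we find
\begin{align*}
f_1&=e\chi\Bigl[\frac{2ig}k(\ell'+\ell^2)'+\frac{4(\ell')^2-\rho^2}{2k^2}\Bigr]
-e\bigl(\chi''g^2+2\chi'(g^2)'\bigr)-2r(\chi g^2)',\\
f_2&=e\chi\Bigl[-\frac ik(q'+2\ell q)+\frac{q''-2\rho q-2\ell^2q}{2k^2}\Bigr]\\
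&\qquad-\frac e{2k^2}\Bigl[\bigl(2ik\chi'-\chi''-(4i\gamma x+2\nu)\chi\bigr)q-2\chi'q'\Bigr]
+\frac r{k^2}(\chi q)' .
\end{align*}
Near $x_j$ the leading singularities cancel. Indeed, by \eqref{exp},
\[
(\ell'+\ell^2)'=O(1),\quad 4(\ell')^2-\rho^2=O(z^{-2}),\quad q'+2\ell q=O(z^{-1}),\quad
q''-2\rho q-2\ell^2q=O(z^{-2}).
\]
In addition, $\chi'$, $\chi''$ and $r/e$ are $O(1/n)$ there. On $\Gamma_n$ we have $|z|\ge1/n$, so
$|f|\le Ce^{hn}/(n|z|)$ near $x_j$. Elsewhere on $\Gamma_n$, Lemma \ref{tails} and \eqref{glob} give
$|f|\le Cn^{-1}e^{hn}\varpi\langle t\rangle^{N'}e^{-t^2}$. The same holds for $\tilde f$, with $p$
and $q$ interchanged. Therefore
\begin{equation}\label{res}
\|f\|_1+\|\tilde f\|_1\le Ce^{hn}n^{-1}\log n .
\end{equation}

\emph{Step 2: a variational identity.} We argue as in the variational principles of scattering
theory. The factor $\chi g^2$ tends to $1$ at $+\infty$ and to a constant at $-\infty$, and its
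derivative has Gaussian decay. Integration by parts thus gives $G\cM_0v_0=v_0-\mathbf e_-$ and
$(\mathbf e_-,\cM_0v_0)=0$. Equivalently,
\[
(1+GB)v_0=\mathbf e_-+Gf,\qquad(\mathbf e_-,Bv_0)=(\mathbf e_-,f).
\]
Likewise $\tilde v:=(1+GB^T)^{-1}\mathbf e_-=\tilde v_0-(1+GB^T)^{-1}G\tilde f$. It follows that
\[
\bigl(\mathbf e_-,B(1+GB)^{-1}\mathbf e_-\bigr)
=(\mathbf e_-,f)-\bigl(\mathbf e_-,B(1+GB)^{-1}Gf\bigr)=(\tilde v,f)
=(\tilde v_0,f)+O\bigl(n^{-1}\|f\|_1\|\tilde f\|_1\bigr).
\]
By \eqref{line}, $e^{2hn}=n^{1/4}e^{2(\gamma-d)n}$. By \eqref{res}, the error is
$o(n^{-2}e^{2(\gamma-d)n})$. It remains to compute $(\tilde v_0,\cM v_0)$ to this accuracy.

\emph{Step 3: localization.} The integrand $\tilde v_0^T\cM v_0$ is holomorphic in the cut strip.
Move the contour down to a line $\im x=-d-\delta_1$, with $\delta_1>0$ small and fixed, keeping a
loop above each $x_j$. The loop comes up along $\arg z=5\pi/4$, follows $|z|=1/n$ clockwise, and goes
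down along $\arg z=-\pi/4$. By \eqref{glob}, the horizontal parts are exponentially smaller than
$e^{2(\gamma-d)n}$. On each loop, $|e^{-2ikz}|\le Ce^{-n|z|}$.

Near $x_j$ we compare $\cM$ with the linearization at the rational solution of the integrable
equation. With $\zeta=-kz$, let
\[
\cM_*=\begin{bmatrix}-\partial_z^2+4z^{-2}-k^2&2z^{-2}\\2z^{-2}&-\partial_z^2+4z^{-2}+k^2\end{bmatrix},
\qquad
v_*=\begin{bmatrix}a\\b\end{bmatrix}=e^{i\zeta}\begin{bmatrix}(1+i/\zeta)^2\\-\zeta^{-2}\end{bmatrix}.
\]
Substitution shows that $\cM_*v_*=0$; compare \cite{Kaup}. Put $S_j={\rm diag}(1,c_j)$ and
$C_j=e(x_j)\chi(x_j)$. By \eqref{loc} and \eqref{exp},
\[
S_jv_0=C_j(v_*+u),\qquad S_j^{-1}\tilde v_0=C_j(v_*+\tilde u),\qquad
|u|+|\tilde u|\le C\frac{|z|}n\,|e^{-ikz}|
\]
within distance $1/(2n)$ of the loop. Cauchy's inequalities give
$|\cM_*u|\le Cn|z||e^{-ikz}|$ on the loop. Also $S_j\cM S_j^{-1}=\cM_*+Z$ with a bounded matrix $Z$.
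With $U_0=U(x_j)$ and $U_1=U'(x_j)$, its symmetric part is, by \eqref{exp},
\[
(U_0+U_1z)\begin{bmatrix}1&0\\0&1\end{bmatrix}+\bigl(W(x_j)+\nu+2i\gamma z\bigr)\sigma_3
-\bigl(\tfrac23U_0+U_1z\bigr)\begin{bmatrix}2&1\\1&2\end{bmatrix}+O(z^2\log|z|).
\]
Now expand $(v_*+\tilde u)^T(\cM_*+Z)(v_*+u)$. The terms containing $\cM_*v_*$ vanish. The term
$v_*^T\cM_*u$ is a total derivative and contributes only exponentially small boundary values. The
other terms containing $u$ or $\tilde u$ are $O(|z|^2|e^{-2ikz}|)$, because $|z|\ge1/n$. Hence the
loop contributes
\begin{equation}\label{loop}
C_j^2\Bigl(\int F\,dz+O(n^{-3}\log n)\Bigr),
\end{equation}
where $F$ is the meromorphic part of $v_*^TZv_*$:
\begin{align*}
F&=U_0\bigl[a^2+b^2-\tfrac43(a^2+ab+b^2)\bigr]+U_1z\bigl[a^2+b^2-2(a^2+ab+b^2)\bigr]\\
&\qquad+\bigl(W(x_j)+\nu\bigr)(a^2-b^2)+2i\gamma z(a^2-b^2).
\end{align*}

\emph{Step 4: residues.} The residues at $\zeta=0$, in the variable $\zeta$, are
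\[
\begin{array}{c|cccccc}
&a^2&b^2&ab&\zeta a^2&\zeta b^2&\zeta ab\\\hline
{\rm Res}&-\frac{4i}3&-\frac{4i}3&\frac{2i}3&0&-2&1
\end{array}
\]
The first three terms of $F$ therefore have zero residue. The last has residue $4i\gamma/k^2$ in the
variable $z$, since $z\,dz=\zeta\,d\zeta/k^2$. The loop is clockwise and can be closed with an
exponentially small error, so $\int F\,dz=8\pi\gamma/k^2$ up to such an error. Finally,
$C_j^2=e^{2(\gamma-d)k}e^{-2ikt_j}(1+O(1/n))$ by \eqref{loc}. Summing \eqref{loop} over $j$ and
multiplying by $i/(2\kappa)$ gives \eqref{Tmm}.
\end{proof}

The trap and the local value of the gain do not reflect at this order. Only the slope of the gain
does, and it gives the same nonzero coefficient at every singularity. Since the $t_j$ are distinct,
$P$ cannot vanish identically.

\section{Counting the unstable eigenvalues}\label{s5}

\subsection*{Proof of Theorem 1(a)}
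If $\gamma<d$, then $h=0$, and all $T_{\alpha\beta}$ tend to zero by \eqref{T}. If $\gamma=d$, then
$h>0$, so \eqref{T} handles three coefficients and \eqref{Tmm} gives $T_{--}=O(n^{-3})$. In both cases
\[
\Delta_n=1-E^2+o(1)(1+|E|^2).
\]
Fix $0<\varepsilon<1/2$. Outside the discs $|k^2-2m-1|<\varepsilon$ we have
$|1-E^2|\ge c_\varepsilon(1+|E|^2)$. By Rouch\'e's theorem and Lemma \ref{char}, each disc with large
$m$ contains exactly one eigenvalue, which is simple, and there are no other large eigenvalues with
$\re\omega\ge0$. The discs are invariant under $\omega\mapsto\bar\omega$, so these eigenvalues are real.

Let $\gamma<d$. Then the argument has used only the symmetry, analyticity and decay of $B$. It
applies, together with Lemma \ref{tails}(ii)--(iii), to $\tau B$ in place of $B$, uniformly for
$\tau\in[0,1]$. Thus, for large $m$, no eigenvalue meets the lines $|\re\omega|=2m+2-\nu$ during this
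homotopy, and the eigenvalues between the lines remain in a bounded set. Their total multiplicity is
therefore constant. At $\tau=0$ it is $2(m+1)$. At $\tau=1$ it is
$2N_{\rm real}+2N_{\rm comp}+2N_{\rm imag}(m)+N_{\rm zero}$. This proves \eqref{complete}. \qed

\subsection*{Proof of Theorem 1(b)}
Put $\delta=\gamma-d>0$ and $k=n+\xi$ with $\xi\in Q_0$. By \eqref{T}, the quantities $T_{++}$,
$T_{+-}$, $T_{-+}$ and $T_{++}T_{--}$ tend to zero. Hence \eqref{Delta} and \eqref{Tmm} give
\begin{equation}\label{three}
\Delta_n=1-\frac{4\pi i\gamma}{k^3}Ee^{2\delta k}\bigl(P(n+\xi)+o(1)\bigr)-E^2(1+o(1)),
\qquad |E|=e^{-\pi n\im\xi+O(1)} .
\end{equation}
Every sequence $n\to\infty$ has a subsequence along which $P(n+\xi)$ converges locally uniformly to
$P_\infty(\xi)=\sum_j\beta_je^{-2i\xi t_j}$ with $|\beta_j|=1$. This limit is not identically zero.

Fix a small $\varepsilon>0$. For $\im\xi\ge2\delta/\pi+\varepsilon$ the first term of \eqref{three}
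dominates, and for $\im\xi\le-2\delta/\pi-\varepsilon$ the last one does. So there are no zeros in
these regions when $n$ is large. For $|\im\xi|<2\delta/\pi$, the function
$-k^3e^{-2\delta k}\Delta_n/(4\pi i\gamma E)$ converges locally uniformly to $P_\infty$ along the
subsequence. By Hurwitz's theorem, the number of zeros with $0\le\re\xi<1$ and
$|\im\xi|\le2\delta/\pi-\varepsilon$ stays bounded along the subsequence. It is therefore bounded
for all $n$.

To count the remaining zeros, consider the subharmonic functions $n^{-1}\log|\Delta_n(n+\xi)|$. They
are uniformly bounded above. By \eqref{three}, along the subsequence they converge to
\[
\max\{0,\ 2\delta-\pi\im\xi,\ -2\pi\im\xi\}
\]
outside the lines $\im\xi=\pm2\delta/\pi$ and the zeros of $P_\infty$. A family of subharmonic
functions that is bounded above and does not degenerate to $-\infty$ is relatively compact in
$L^1_{\rm loc}$ \cite[Thm.~4.1.9]{Hor}. So the convergence holds in $L^1_{\rm loc}$, and the Riesz
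measures converge weakly. The normal derivative of the limit jumps by $\pi$ across each line, so its
Riesz measure is half the length measure on the two lines. This limit does not depend on the
subsequence. Hence each of the two rectangles
\[
n\le\re k<n+1,\qquad|\im k\mp2\delta/\pi|<\varepsilon
\]
contains $n/2+o(n)$ eigenvalues.

Since $\lambda=i(k^2-\nu)$, we have $|\lambda|^{1/2}=\re k+o(1)$ and
$|\re\lambda|\,|\lambda|^{-1/2}=2|\im k|+o(1)$. Summation over $n\le\Lambda^{1/2}$ gives
$\Lambda/4+o(\Lambda)$ eigenvalues near each line and $O(\Lambda^{1/2})$ others. One of the lines
corresponds to $\re\lambda>0$, and the half-plane $\re\omega<0$ doubles the count. This proves (b)
and the formula for the upper limit, which in case (a) is immediate. \qed

\section{Transition to infinite index for the ground state}\label{s6}

\subsection*{Proof of Theorem 2}
Constants in this proof do not depend on $\gamma$ or $A$. We seek the state in the form
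\[
\phi=Ae^{-x^2/2-i\gamma x}g(x),\qquad \mu=1+\gamma^2+\eta,\qquad g(0)=1,\qquad
\overline{g(-\bar x)}=g(x).
\]
The stationary equation becomes
\begin{equation}\label{geq}
(e^{-s^2}g')'=e^{-s^2}(\rho-\eta)g,\qquad\rho=\sigma A^2e^{-x^2}g(x)g(-x).
\end{equation}

\emph{Existence and the lower bound.} Fix $y$ with $\gamma/2\le y\le\min\{Y,2\gamma\}$. This
interval is nonempty, and $A^2e^{y^2}\le\gamma^{-2}$. Consider functions $g$ with the above symmetry
that are holomorphic in $|\im x|<y$ and continuous up to the boundary. We use the norm
\[
\|g\|=\sup\frac{|g(x)|}{\langle t\rangle\,\vartheta(x)},\qquad
\vartheta(x)=e^{\gamma^2/2}+e^{(\im x)^2}\le\frac2{\gamma^2A^2}.
\]
On the ball $\|g-1\|\le C_0\gamma A^2$ we have $|g-1|\le2C_0\langle t\rangle/\gamma$. Define
\[
\eta[g]=\frac{\int e^{-s^2}\rho g\,dx}{\int e^{-s^2}g\,dx},\qquad
\mathcal F[g](x)=-e^{s^2}\int_x^{x+\infty}e^{-\tilde s^2}(\rho-\eta[g])\,g\,d\tilde x,\qquad
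\Phi[g]=1+\int_0^x\mathcal F[g]\,d\tilde x .
\]
The integrals in $\eta[g]$ may be taken over any horizontal line, and they are real by symmetry.
We estimate them on $\im x=-\gamma/2$, where $|e^{-s^2}|=e^{\gamma^2/4-t^2}$. The denominator is
$\sqrt\pi+O(C_0\gamma A^2e^{3\gamma^2/4})=\sqrt\pi+o(1)$, because $A^2\le e^{-4\gamma^2/5}$. The
numerator is $O(A^2e^{\gamma^2/2})$. For two functions in the ball, the numerators differ by at most
$CA^2e^{\gamma^2}\|g_1-g_2\|$ and the denominators by at most $Ce^{3\gamma^2/4}\|g_1-g_2\|$. Hence
\[
|\eta[g]|\le CA^2e^{\gamma^2/2},\qquad|\eta[g_1]-\eta[g_2]|\le CA^2e^{5\gamma^2/4}\|g_1-g_2\| .
\]
By the choice of $\eta$, the integral in $\mathcal F$ may also be taken from $x$ to $x-\infty$, which
we do when $t<0$. This shows too that $\Phi$ preserves the symmetry. Since
$e^{t^2}\int_{|t|}^\infty e^{-\tau^2}\langle\tau\rangle\,d\tau\le C$, we obtain
\[
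|\mathcal F[g]|\le CA^2\vartheta,\qquad
|\mathcal F[g_1]-\mathcal F[g_2]|\le C\bigl(A^2e^{3\gamma^2/4}+\gamma^{-2}\bigr)\vartheta\,\|g_1-g_2\| .
\]
Integration from $0$ to $x$, first vertically and then horizontally, costs a factor
$C\gamma\langle t\rangle$. For a suitable $C_0$ and large $\gamma$, the map $\Phi$ is therefore a
contraction of the ball. Its fixed point solves \eqref{geq} and gives a stationary state.

By uniqueness, the fixed points for different $y$ agree. Taking $y=\gamma/2$, we see that the state
depends continuously on $A$, with $g\to1$ and $\eta\to0$ as $A\to0$. Taking the largest $y$ gives
$d\ge\min\{Y,2\gamma\}$.

\emph{The upper bound.} Let $Y\le2\gamma$, and suppose that $d>Y+2$. Put
$M(r)=\max_{|x|\le r}|\rho|$. For $|x|\le Y$ we have $\langle t\rangle e^{(\im x)^2}\le Ce^{Y^2}$, so
$g=1+o(1)$ on this disc as $\gamma\to\infty$. Thus $M(r)=A^2e^{r^2}(1+o(1))$ for $r\le Y$.
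In particular, $M(Y)\sim\gamma^{-2}$ and $M(Y)/M(Y-1)\sim e^{2Y-1}$. Hadamard's three circles theorem
gives $M(Y+1)\ge e^Y$ for large $\gamma$.

For $Y+1\le r\le Y+2$, integration of \eqref{IJ} from the origin, where $|I|,|J|\le1$, gives
$|I|\le C\gamma^6M(r)$ on $|x|\le r$. Evaluate the second equation in \eqref{rho} at a point where
$|\rho|=M(r)$, and use Cauchy's inequality for $\rho''$. If $r+\tau\le Y+2$, this gives
\[
3M(r)^2\le2\tau^{-2}M(r+\tau)+C\gamma^6M(r).
\]
Since $M(r)\ge e^Y\ge e^{\gamma/2}$, we get $M(r+\tau)\ge\tau^2M(r)^2$. For $r_j=Y+2-2^{-j}$,
induction yields $M(r_j)\ge16\cdot4^j$. So $\rho$ is unbounded in $|x|<Y+2$, a contradiction.
The statements on the index now follow from Theorem 1. \qed

\subsection*{Proof of Theorem 3}
Put $\epsilon=1/|\mu|$, $X=|\mu|^{1/2}x$ and $\phi=|\mu|^{1/2}\Phi(X)$. Then
\[
-\Phi''+\bigl(1+\epsilon^2X^2+2i\gamma\epsilon^{3/2}X\bigr)\Phi-|\Phi|^2\Phi=0 .
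\]
Let $\Phi_0=\sqrt2\,{\rm sech}\,X$. Let $H_\epsilon$ be the real space of $\PT$-symmetric functions
with squared norm $\|v\|_{H^1}^2+\epsilon^2\|Xv\|_{L^2}^2$. For $\gamma=0$, the linearization at
$\Phi_0$ consists of $-\partial_X^2+1-3\Phi_0^2+\epsilon^2X^2$ on even real parts and
$-\partial_X^2+1-\Phi_0^2+\epsilon^2X^2$ on odd imaginary parts.

This operator from $H_\epsilon$ to $H_\epsilon^*$ has a uniformly bounded inverse as $\epsilon\to0$.
Otherwise there would be unit vectors $v_\epsilon$ whose images tend to zero. Any weak limit in $H^1$
lies in the kernel of the operator with $\epsilon=0$. That kernel is trivial in this symmetry class,
because $\Phi_0'$ is odd and $\Phi_0$ is even. Hence $\int\Phi_0^2|v_\epsilon|^2\to0$, and pairing the
image with $v_\epsilon$ gives $\|v_\epsilon\|_{H_\epsilon}\to0$, a contradiction.

The imaginary term has norm at most $2\gamma\epsilon^{1/2}$ from $H_\epsilon$ to $H_\epsilon^*$, and
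$\Phi_0$ solves the equation up to $O(\epsilon^{3/2})$. The contraction principle gives a solution
$\Phi=\Phi_0+O(\epsilon^{3/2})$ in $H_\epsilon$, continuous in $\gamma\in[0,1]$. By the equation, its
Cauchy data at $X=0$ converge to those of $\Phi_0$. By continuous dependence in the rescaled system
\eqref{stat}, $\Phi\to\Phi_0$ along every compact complex path that avoids the poles of $\Phi_0$,
uniformly in $\gamma$.

We may assume that $\tau<1$. If $d|\mu|^{1/2}>\pi/2+\tau$, the integral of $\Phi$ over the circle
$|X+i\pi/2|=\tau/2$ vanishes. This is impossible for small $\epsilon$, because $\Phi_0$ has a nonzero
residue at $-i\pi/2$. In the other direction, $\Phi$ is holomorphic for small $\epsilon$ on any fixed
compact part of the strip $|\im X|\le\pi/2-\tau$. On the real axis, Kato's inequality gives
$|\Phi|\le Ce^{-|X|/2}$ uniformly, and the equation gives $|\Phi'|\le Ce^{-|X|/3}$. As long as the
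nonlinear coefficient is at most $1$, vertical growth is at most $Ce^{C\epsilon|X|}$. So $\Phi$
continues to the rest of that strip, as in Lemma \ref{tails}(i). Thus
$d|\mu|^{1/2}\ge\pi/2-\tau$, and Theorem 1 completes the proof. \qed

\section{Summary and further directions}\label{s7}

A stationary state of \eqref{nls} has finite instability index exactly when it is analytic in the
strip $|\im x|<\gamma$. In that case the bifurcations that the Krein quantity of \cite{CKP} is
designed to follow concern finitely many eigenvalues. Otherwise almost the whole spectrum is off
the imaginary axis and the growth rates are unbounded. The linearized equation then generates no
strongly continuous semigroup in any Banach space that contains its eigenvectors. This happens on
the ground state branch, which rules out a Hamiltonian--Krein Theorem for this model.

Several questions remain. Theorem 1(a) does not decide the stability of the finitely many low
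eigenvalues, and we have proved \eqref{complete} only for $\gamma<d$. It would be useful to know
whether the defocusing equation has states with $\gamma>d$ at moderate $\gamma$, such as the values
considered in \cite{CKP,ZK}. Other traps, other nonlinearities and higher dimensions would require a
new description of the complex singularities.

\end{document}
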